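\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ind}{\mathbf 1}
\newcommand{\chmax}{\operatorname{chmax}}
\newcommand{\chmin}{\operatorname{chmin}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\set}{\operatorname{set}}

\title{Tight Combinatorial Bounds for Two-Dimensional Grid Range Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the combinatorial exponents of two-dimensional Grid Range sums with $\chmax$ updates and with mixed additions and assignments, assuming the combinatorial clique hypothesis. For $\chmax$, $\chmin$ or assignment updates, we process $N$ operations online in deterministic $\Ot(N^{5/3})$ time. This improves both the online bound $\Ot(N^{7/4})$ and the offline algebraic bound $N^{22/13+o(1)}$ of di Gravina and Di Gregorio. A reduction from $5$-clique gives a matching lower bound, even offline. For mixed additions and assignments, we attain $\Ot(N^{7/4})$ time online, a bound previously known only offline, and match it by a reduction from $7$-clique. Finally, algebraic algorithms can beat the exponent $5/3$: we solve the offline $\chmax$ problem unconditionally in $O(N^{1.6663})$ time.
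\end{abstract}

\section{Introduction}
In a Grid Range problem, a large implicit array receives box updates and box queries. For sums in two dimensions, additions alone take polylogarithmic time per operation. Additions combined with $\chmax$ or $\chmin$ need essentially quadratic total time under the Orthogonal Vectors (OV) conjecture~\cite{lr}. Lau and Ritossa~\cite{lr} gave subquadratic algorithms for assignments, with or without additions, and an online lower bound of $N^{3/2-o(1)}$ under the OMv conjecture. Di Gravina and Di Gregorio~\cite{dd} recently broke the quadratic bound for $\chmax$ and improved the other upper bounds (Table~\ref{tab:bounds}). Their algorithms treat each cell of an Overmars--Yap partition~\cite{oy} separately, and under OMv their online bound for a single cell is optimal. The exponent of the whole problem was left open.

We avoid paying the single-cell cost by answering a query on many cells at once. A vertical slab containing $b$ rectangle sides has about $N/b$ cells, but those $b$ rectangles induce only a $b\times b$ grid. We use the cells for sums aligned with the slabs, and the small grid for the remainder of a query. The two costs, $N/b$ and $b^2$, meet at $b=N^{1/3}$. Our lower bounds show that this balance is the right one, and that adding additions to assignments raises the exponent.

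\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llccc@{}}\toprule
Updates & Model & Previous & This paper & Lower bound\\\midrule
$\chmax,\chmin,\set$ (separate) & online, combinatorial & $7/4$ & $5/3$ & $5/3$\\
$\chmax,\chmin,\set$ (separate) & offline, algebraic & $22/13\approx1.6923$ & $1.6663$ & --\\
$\add,\set$ (mixed) & online, combinatorial & $1.9701^\dagger$ & $7/4$ & $7/4$\\\bottomrule
\end{tabular}
\caption{Exponents of the total time for 2D sum queries. Previous bounds are from~\cite{dd}. The entry $\dagger$ is the algebraic online algorithm of~\cite{lr} as reoptimized there; offline, \cite{dd} obtains $7/4$ combinatorially and $1.7201$ algebraically. The lower bounds assume Hypothesis~\ref{hyp:clique} and also hold offline.}
\label{tab:bounds}
\end{table}

From~\cite{dd} we take the dominated-fragment representation of histograms, the weight tree for cell sums and the use of comparison labels. The amortization behind the first goes back to Ji~\cite{ji}. Clique reductions were used for Klee's measure problem by Chan~\cite{chan} and for dynamic range problems by Jin and Xu~\cite{jx}. The algebraic step transposes the thin matrix product algorithm of Alman and Vassilevska Williams~\cite{av}. We prove everything we use.

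\paragraph{Model.} The array $V$ is indexed by $[0,s)^2$ and starts at zero. There are at most $N$ rectangle updates and rectangle sum queries, and $N$ is known (otherwise double an estimate and replay). The updates $\add$, $\set$, $\chmax$ and $\chmin$ with weight $w$ replace a value $v$ by $v+w$, $w$, $\max(v,w)$ and $\min(v,w)$. The side $s$ is a power of two, weights are integers with $|w|<W$, and $s,W\le N^{O(1)}$. We use a word RAM, and $\Ot$ hides powers of $\log N$. Intervals are half-open, and an endpoint $z$ is \emph{inside} $[l,r)$ if $l<z<r$.

Negation exchanges $\chmin$ and $\chmax$. Assignments reduce online to two $\chmax$ instances~\cite{lr,dd}: an assignment of $w$ at time $t\ge1$ gets weight $2Wt+w$ in one and $2Wt$ in the other. Later updates have larger weights, so the two arrays differ by exactly $V$. It therefore suffices to prove upper bounds for $\chmax$ with nonnegative weights, and lower bounds for $\set$.

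\begin{hypothesis}[Combinatorial $k$-clique; see~\cite{jx}]\label{hyp:clique}
For fixed $k\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects a $k$-clique in an $n$-vertex graph in $O(n^{k-\varepsilon})$ time.
\end{hypothesis}
As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and related identities. Our algorithms and reductions are unconditional. Only Corollary~\ref{cor:tight} uses the hypothesis.

\section{Two common tools}
\subsection{Adaptive slabs and cells}
Fix $1\le b\le\sqrt N$. When an update or query arrives, we \emph{register} its two x-endpoints and two y-endpoints. A dyadic interval on either axis is \emph{crowded} if more than $b$ registered endpoints of that axis, counted with multiplicity, are inside it. The maximal uncrowded dyadic intervals are the \emph{x-slabs} and \emph{y-slabs}.

An operation is \emph{local} to an x-slab $X$ if one of its x-endpoints is inside $X$. At most $b$ operations are local to $X$, and every other operation spans $X$ or misses it. A dyadic y-interval is \emph{cut} for $X$ if it is crowded, or if a y-endpoint of an operation local to $X$ is inside it. The \emph{cells} of $X$ are the rectangles $X\times J$ with $J$ a maximal uncut dyadic interval. They are the leaves of a binary tree $T_X$ of depth at most $\log s$, whose internal nodes are the cut intervals. Every y-slab boundary is a cell boundary. A \emph{vertical strip} of $X\times J$ has the form $I\times J$, and a \emph{horizontal strip} has the form $X\times J'$.

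\begin{lemma}[Adaptive partition]\label{lem:space}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item In total, $\Ot(N/b)$ slabs are ever created. Each tree $T_X$ changes only by splitting cells and has $\Ot(N/b)$ nodes.
\item A registered operation local to $X$ meets each cell of $X$ in a vertical strip or not at all. One that spans $X$ decomposes there into $O(\log s)$ whole nodes of $T_X$ and horizontal strips in at most two cells.
\item A cell receives strips from at most $2b$ operations.
\end{enumerate}
\end{lemma}
\begin{proof}
Each axis has at most $2N/b$ crowded intervals per depth, and a slab is the root or a child of a crowded interval. Local operations cut at most $2b\log s$ further intervals, and $b\le N/b$. This proves (a). No y-endpoint of a local operation is inside a cell. Each y-endpoint of a spanning operation is inside at most one cell, and the rest of its range is a run of consecutive cells. This proves (b). An operation that gives a strip to $X\times J$ has an endpoint inside $X$ or inside $J$. Neither interval is crowded, which proves (c).
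\end{proof}

Before executing an operation, we register it and update the partition, using counters on dyadic intervals. A slab that becomes crowded is discarded. Each new slab starts from the zero array on its current tree and replays all earlier updates. Thus the total maintenance time is $\Ot(N/b)$ times the cost of running one slab on at most $N$ operations.

Each cell keeps a \emph{history}, the list of strip updates applied to it. When a cell is split, both children are built by replaying this history restricted to them. In our algorithms each received strip and each split adds $O(1)$ entries. A cell has at most $\log s$ ancestors, so every history has length $\Ot(b)$.

\subsection{One-dimensional profiles}
A \emph{profile} is a function $h$ on a dyadic interval, initially zero, that receives interval $\chmax$ updates. Its points carry masses $\mu(y)$, initially all $1$ or all $0$. Unless stated otherwise, $\mu\equiv1$. For an interval $I$ put
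\[
H_{h,I}(w)=\sum_{y\in I:\,h(y)=w}\mu(y),\qquad
\Phi_h(I,\theta)=\sum_{y\in I}\mu(y)\max(h(y),\theta).
\]
We write $\ind_w$ for the unit mass at weight $w$. The next lemma is the fragment technique of~\cite{dd}, extended to variable masses.

\begin{lemma}[Histogram records]\label{lem:profile}
A sequence of $m\ge1$ interval $\chmax$ updates and single-point changes of $\mu$ can be processed online in $\Ot(m)$ time, while emitting $\Ot(m)$ records $(\nu,w,\delta)$ with $\nu$ dyadic. After each operation, every dyadic $I$ satisfies
\begin{equation}\label{eq:records}
H_{h,I}=e_I\ind_{w_I}+\sum_{(\nu,w,\delta):\,\nu\subseteq I}\delta\,\ind_w,
\end{equation}
summed over the records emitted so far. The pair $(w_I,e_I)$ is computable in $\Ot(1)$ time, and $e_I=0$ if $I$ is the whole domain. Any value $h(y)$, and $\Phi_h(I,\theta)$ for any interval $I$, can be read in $\Ot(1)$ time.
\end{lemma}
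\begin{proof}
Some nodes of the implicit dyadic tree carry tags. The root always does, starting with tag $0$. Tags strictly increase downwards, and $h(y)$ is the lowest tag on the path to $y$. Split an update of weight $w$ into $O(\log s)$ nodes $\nu$. If $\nu$ or an ancestor has a tag at least $w$, do nothing. Otherwise delete all tags at most $w$ in the subtree of $\nu$, and tag $\nu$ with $w$. Subtree minima locate each deleted tag in $\Ot(1)$ time. There are $\Ot(m)$ insertions, and hence $\Ot(m)$ deletions.

Let $e(\nu)$ be the mass of the points of $\nu$ that lie in no tagged proper descendant. At an internal node it is the sum of $e$ over the untagged children. A change of one tag or one mass therefore alters $e$ only on one root path. We emit signed records along that path, so that the records of a node $\nu$ always sum to $e(\nu)\ind_w$ if $\nu$ has tag $w$, and to zero if it is untagged.

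The sum in~\eqref{eq:records} then accounts for the points of $I$ whose lowest tag lies in the subtree of $I$. If $I$ is tagged, there are no other points. Otherwise the other points have mass $e_I=e(I)$, and their value $w_I$ is the tag of the nearest tagged ancestor of $I$.

Finally, insert each record into a search tree on weights at $\nu$ and at each ancestor of $\nu$, with prefix sums of $\delta$ and $\delta w$. This evaluates $\Phi_h$ on dyadic intervals, and so on all intervals.
\end{proof}

We also use comparison labels. For integers $u,w$ in a dyadic universe,
\begin{equation}\label{eq:compare}
[u<w]=\sum_{\tau\text{ dyadic}}[u\in\text{left half of }\tau]\,[w\in\text{right half of }\tau].
\end{equation}
Since $\max(u,w)=u[w<u]+w[u<w]+u[u=w]$, we can write
\begin{equation}\label{eq:max}
\max(u,w)=\sum_\ell f_\ell(u)g_\ell(w),
\end{equation}
where each argument makes only $O(\log N)$ of the $f_\ell$ or $g_\ell$ nonzero.

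\section{Sum queries with monotone updates}\label{sec:mono}
\begin{theorem}\label{thm:mono}
Online 2D Grid Range $(\sum,\chmax)$ has a deterministic combinatorial algorithm with total time $\Ot(N^{5/3})$. So do $(\sum,\chmin)$ and $(\sum,\set)$.
\end{theorem}

Each slab keeps two independent structures. The first uses the cells and the second ignores them.

\begin{lemma}[Aligned sums]\label{lem:aligned}
With $\Ot(N)$ total maintenance time for an x-slab $X$, the sum of $V$ over $X\times[0,y)$ can be read in $\Ot(1)$ time whenever $y$ is a y-slab boundary.
\end{lemma}
\begin{proof}
A cell $C=X\times J$ sends its vertical strips to a profile $a$ on $X$, and its horizontal strips to a profile $h$ on $J$. Updates to whole nodes of $T_X$ go to a single profile $f$ on $[0,s)$. This profile is constant on every cell, and we call its value there the \emph{floor} $\varphi_C$. On $C$ we have $V(x,y)=\max(a(x),h(y),\varphi_C)$. With $P=H_{a,X}$ and $Q=H_{h,J}$, the sum over $C$ is $\alpha_C+\beta_C\varphi_C$, where
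\[
\alpha_C=\sum_{\max(u,w)>\varphi_C}\max(u,w)P(u)Q(w),\qquad
\beta_C=\sum_{u,w\le\varphi_C}P(u)Q(w).
\]

\emph{Evaluating the coefficients.} For each dyadic weight range $R$, store the masses $P(R),Q(R)$, the first moments $P_1(R),Q_1(R)$, and $M(R)=\sum_{u,w\in R}\max(u,w)P(u)Q(w)$. If $R'$ directly follows $R$, then
\[
M(R\cup R')=M(R)+M(R')+P(R)Q_1(R')+Q(R)P_1(R').
\]
So each record of $a$ or $h$ is absorbed in $\Ot(1)$ time, and these quantities are available for any weight prefix. They give $\alpha_C$ and $\beta_C$ in $\Ot(1)$ time.

\emph{Refreshing cells.} Let $\kappa_C$ be the least weight in the history of $C$ that exceeds $\varphi_C$, or $\infty$ if there is none. The histograms are supported on zero and the history weights. Hence $\alpha_C$ and $\beta_C$ do not change as long as $C$ receives no strip and its floor stays below $\kappa_C$.

We recompute $(\alpha_C,\beta_C,\kappa_C)$ when $C$ is created, when it receives a strip, and when a whole-node update of weight at least $\kappa_C$ covers it. Subtree minima of $\kappa$ in $T_X$ find the cells of the last kind in $\Ot(1)$ time each. Such a refresh moves the floor up to or past a history weight, which happens only once per weight. A cell therefore costs $\Ot(b)$ over its lifetime.

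\emph{Summing over cells.} Keep subtree sums of $\alpha$ in $T_X$. In the profile $f$, give the first point of $J$ mass $\beta_C$ for each cell $C=X\times J$, and give all other points mass zero. A refresh changes one mass. The required sum is a prefix sum of $\alpha$ plus $\Phi_f([0,y),0)$. The $\Ot(N/b)$ cells cost $\Ot(N)$ together, and $f$ receives $\Ot(N)$ operations.
\end{proof}

\begin{lemma}[Sums within a slab]\label{lem:slab}
With $\Ot(N)$ total maintenance time for an x-slab $X$, the sum of $V$ over any rectangle $I\times J$ with $I\subseteq X$ can be computed in $\Ot(b^2)$ time. The symmetric statement holds for y-slabs.
\end{lemma}
\begin{proof}
Keep a list of the local updates, and a profile $g$ on $[0,s)$ that receives the y-ranges of the spanning updates. The endpoints of the local updates cut $I\times J$ into an $O(b)\times O(b)$ grid of boxes. On each box $I'\times J'$, the maximum of zero and the local updates is a constant $\theta$. One fresh profile per grid column gives all these constants in $\Ot(b^2)$ time. The sum of $V$ over the box is $|I'|\,\Phi_g(J',\theta)$.
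\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
A query is a signed sum of four rectangles $[0,x)\times[0,y)$. Let $x_0\le x$ and $y_0\le y$ be the nearest slab boundaries. Such a rectangle is the disjoint union of
\begin{equation}\label{eq:split}
[0,x_0)\times[0,y_0),\qquad [x_0,x)\times[0,y),\qquad [0,x_0)\times[y_0,y).
\end{equation}
The first part needs $\Ot(N/b)$ calls to Lemma~\ref{lem:aligned}. Each of the others lies in one slab and needs one call to Lemma~\ref{lem:slab}. Including maintenance, the total time is $\Ot(N^2/b+Nb^2)$. Take $b=\lfloor N^{1/3}\rfloor$.
\end{proof}

\section{Offline monotone updates}\label{sec:offline}
\begin{theorem}\label{thm:offline}
Offline 2D Grid Range $(\sum,\chmax)$ can be solved deterministically in time $\Ot(N^{5/3-1/2511})=O(N^{1.6663})$. So can $(\sum,\chmin)$ and $(\sum,\set)$.
\end{theorem}

Register all operations in advance, so that the slabs are fixed. The first parts in~\eqref{eq:split} cost $\Ot(N^2/b)$ as before. A nonempty second part comes from a query local to its x-slab, so each x-slab has $O(b)$ of these \emph{slab queries}. The third parts are symmetric. We take $b$ slightly above $N^{1/3}$ and answer the queries of a slab together.

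\begin{lemma}[One product per slab]\label{lem:product}
The slab queries of $X$ reduce in $\Ot(N)$ time to computing $\Ot(b)$ prescribed entries of an integer product $AB$, where $A$ has $\Ot(b^2)$ nonzeros and $B$ has $\Ot(N)$ nonzeros.
\end{lemma}
\begin{proof}
Cut the y-axis at the y-endpoints of local updates and at the upper sides of slab queries. Split the pieces into $\Ot(b)$ dyadic \emph{bands}, numbered from the bottom. A band $J$ has a profile $a_J$ on $X$, which receives the local updates that meet $J$.

It also has a profile $h_J$ on $J$, which receives the spanning updates with a y-endpoint inside $J$. Just before each slab query, $h_J$ receives one more update on all of $J$, with the largest weight of an earlier spanning update that covers $J$. A single profile on band numbers supplies these weights. At query times, $V(x,y)=\max(a_J(x),h_J(y))$ on $X\times J$. In total, the $a_J$ emit $\Ot(b^2)$ records and the $h_J$ emit $\Ot(N+b^2)=\Ot(N)$.

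Split the x-range of a query into dyadic intervals $I$. For each $I$, and each band $J$ in a prefix of the bands, we need
\[
\sum_{u,w}\max(u,w)H_{a_J,I}(u)H_{h_J,J}(w).
\]
The first term of~\eqref{eq:records} for $a_J$ contributes $e_I\Phi_{h_J}(J,w_I)$. We evaluate it directly, at a cost of $\Ot(b)$ per query. What remains is the sum of $\delta\delta'\max(u,w)$ over pairs of records $(\nu,u,\delta)$ of $a_J$ and $(\nu',w,\delta')$ of $h_J$, where $\nu\subseteq I$ and both were emitted before the query.

Index the rows of $A$ by triples $(I,G,T)$ of dyadic intervals of x-coordinates, band numbers and times. Index the columns of $B$ by dyadic time intervals $T'$. With the labels of~\eqref{eq:max}, put
\[
A_{(I,G,T),(J,\ell)}=[J\in G]\sum_{\substack{\text{records of }a_J\\ \nu\subseteq I,\ \text{time in }T}}\delta f_\ell(u),\qquad
B_{(J,\ell),T'}=\sum_{\substack{\text{records of }h_J\\ \text{time in }T'}}\delta' g_\ell(w).
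\]
Each record contributes to $\Ot(1)$ entries. After splitting its band prefix and its time prefix dyadically, each query is a sum of $\Ot(1)$ entries of $AB$.
\end{proof}

The hard part of this product has a thin left factor and a sparse right factor. Alman and Vassilevska Williams~\cite{av} compute a sparse set of entries of a thin product by pruning Coppersmith's algorithm~\cite{cop}, which is built on an identity of Sch\"onhage~\cite{sch}. We need the transposed computation. The method of the next lemma is theirs, and we give a direct proof of the form we use.

\begin{lemma}[Thin times sparse]\label{lem:thin}
Let $m=O(\log N)$ be a positive multiple of $9$, and put $L=19m$, $K=\binom Lm$ and $R=3^{L-m}$. Let $A$ be $4^m\times n_1$, and let $B$ be $n_1\times n_2$ with $z$ nonzeros, where $n_1\ge KR$ and $n_2\ge R$. If dimensions and integer entries are polynomially bounded in $N$, then $AB$ can be computed in time
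\[
\Ot\Bigl(n_1n_2\,2^{-m/9}+z\,2^{8m/9}+10^L\Bigl(\frac{n_1}{KR}+\frac{n_2}{R}\Bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
\emph{The identity.} Take \emph{outer} variables $x_i,y_j$ for $i,j\in\{1,2,3\}$ and \emph{inner} variables $p_{ij},q_{ij}$ for $i,j\in\{1,2\}$. Extend the latter to $3\times3$ arrays by $p_{i3}=0$ and $q_{3j}=0$ for all $i,j$, together with $p_{3j}=-p_{1j}-p_{2j}$ and $q_{i3}=-q_{i1}-q_{i2}$ for $i,j\le2$. The columns of $p$ and the rows of $q$ sum to zero. On the ten-letter alphabet $\Sigma=\{0\}\cup\{1,2,3\}^2$, define linear forms
\[
\alpha_{ij}=x_i+p_{ij},\qquad\beta_{ij}=y_j+q_{ij},\qquad
\alpha_0=-\sum_ix_i,\qquad\beta_0=\sum_jy_j.
\]
Expanding gives $\sum_{\lambda\in\Sigma}\alpha_\lambda\beta_\lambda=\sum_{i,j\le2}p_{ij}q_{ij}$. Also, $x_iy_j$ is the only monomial of $\alpha_{ij}\beta_{ij}$ without an inner variable.

For $\lambda\in\Sigma^L$ let $\alpha_\lambda=\bigotimes_k\alpha_{\lambda_k}$ and $\beta_\lambda=\bigotimes_k\beta_{\lambda_k}$. These are linear forms in vectors $u$ and $v$, each indexed by strings of $L$ variables from its own side. Suppose $u$ and $v$ are supported on strings with exactly $m$ inner variables. We write such a string as $(Z,d,i)$, where $Z$ is the set of inner positions, $d$ is one of the $4^m$ inner substrings, and $i$ is one of the $R$ outer substrings. Likewise, a string $\sigma\in\Sigma^L$ with exactly $m$ zeros is a triple $(Z,i,j)$, where $Z$ is its set of zeros.

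Write $\lambda\succeq\sigma$ if $\lambda$ agrees with $\sigma$ wherever $\sigma$ is nonzero. For $\sigma=(Z,i,j)$,
\begin{equation}\label{eq:power}
\sum_{\lambda\succeq\sigma}\alpha_\lambda(u)\beta_\lambda(v)=\sum_d u(Z,d,i)\,v(Z,d,j).
\end{equation}
Indeed, summing over the letter at a position of $Z$ leaves only monomials with equal inner indices on both sides. This uses all $m$ inner variables of both strings, so every other position $k$ contributes its monomial $x_{i_k}y_{j_k}$.

\emph{Tiles.} After padding, cut $B$ into tiles of $KR$ rows, indexed by $(Z,i)$, and $R$ columns, indexed by $j$. A tile is thus a function $S$ on the strings $\sigma=(Z,i,j)$. For each group of $KR$ rows, put $u(Z,d,i)=A_{d,(Z,i)}$ on the matching columns of $A$. For each group of $R$ columns, put $v(Z,d,j)=Y_{dj}$ with indeterminates $Y_{dj}$. By~\eqref{eq:power}, the contribution of a tile to $(AB)_{dj}$ is the coefficient of $Y_{dj}$ in
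\[
\sum_\lambda\widehat S(\lambda)\,\alpha_\lambda(u)\,\beta_\lambda(v),\qquad
\widehat S(\lambda)=\sum_{\sigma\preceq\lambda}S(\sigma).
\]
Once per row group, compute all $\alpha_\lambda(u)$ by transforming one position at a time, in $\Ot(10^L)$ time. For each column group, accumulate $\widehat S(\lambda)\alpha_\lambda(u)$ over its tiles, visiting only those $\lambda$ with $\widehat S(\lambda)\ne0$. Then extract the coefficient of every $v(Z,d,j)$, again one position at a time in $\Ot(10^L)$ time, and sum over $Z$. These transforms give the last term of the bound.

\emph{Pruning.} Let $U$ be the set of $\lambda$ with $\lambda\succeq\sigma$ for some $\sigma$ in the support of $S$. To compute $\widehat S$, start from $S$. For $k=1,\dots,L$, add the value of each stored string with a zero at position $k$ to the nine strings obtained by replacing that zero. Only strings of $U$ appear, so a tile costs $\Ot(|U|)$.

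There are $N_c=\binom Lc9^{L-c}$ strings with $c$ zeros, and $N_m=KR^2$ is the area of a tile. For $c\le m$ we have $N_{c-1}/N_c=9c/(L-c+1)<1/2$. With $t=m/9$, at most $2^{1-t}KR^2$ strings therefore have at most $m-t$ zeros. Every other string of $U$ arises from a string in the support of $S$ by replacing fewer than $t$ zeros. Each support string yields at most
\[
\sum_{c<t}\binom mc9^c\le(9em/t)^t=(81e)^{m/9}\le2^{8m/9}
\]
of these. Summing over tiles gives the first two terms. All intermediate integers are at most $2^{O(L)}N^{O(1)}$ in absolute value and fit in $O(1)$ words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Increase $N$ by at most a constant factor so that $N=2^{93m}$ with $54\mid m$. Put
\[
b=2^{31m+53m/54},\qquad\Delta=2^{51m/54}.
\]
We compute the prescribed entries in Lemma~\ref{lem:product} in $\Ot(N\Delta)$ time, starting with a degree split as in~\cite{ayz}.

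Consider first the inner indices whose column of $A$ has at most $\Delta$ nonzeros. Their contributions to all of $AB$ can be enumerated in $\Ot(N\Delta)$ time. Next, evaluate by a scan every prescribed entry whose row of $A$ or column of $B$ has at most $N\Delta/b$ nonzeros. This also costs $\Ot(N\Delta)$. Up to polylogarithmic factors, the numbers of remaining rows, inner indices and columns are at most
\[
\frac{b^3}{N\Delta}=4^m,\qquad n_1=\frac{b^2}\Delta=2^{62m+55m/54},\qquad n_2=\frac b\Delta=2^{31m+m/27}.
\]
So $\Ot(1)$ applications of Lemma~\ref{lem:thin}, each with $z=\Ot(N)$, finish the computation.

We check the hypotheses and the three terms. Since $R<2^{29m}$ and $K\le2^{19m}\le b$, we have $1\le n_2/R\le n_1/(KR)$. The first term is $n_1n_22^{-m/9}=N\Delta$. The second is $\Ot(N\Delta)$ because $2^{8m/9}\le\Delta$. For the third, $K\ge19^m$ and $10^{19}/(19\cdot3^{18})<2^{30.4}$ give
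\[
10^L\,\frac{n_1}{KR}\le2^{30.4m}n_1<2^{93.5m}<N\Delta.
\]
Over all slabs, the time is $\Ot(N^2\Delta/b)=\Ot(N^{5/3}2^{-m/27})=\Ot(N^{5/3-1/2511})$.
\end{proof}

\section{Mixed additions and assignments}\label{sec:mixed}
\begin{theorem}\label{thm:mixed}
Online 2D Grid Range $(\sum,\{\add,\set\})$ has a deterministic combinatorial algorithm with total time $\Ot(N^{7/4})$.
\end{theorem}

Replace each assignment by an \emph{erasure}, meaning an assignment of zero, followed by an addition. As in~\cite{lr,dd}, the problem in one cell leads to a product of three sparse factors. To work online, we freeze the middle factor by the logarithmic method~\cite{bs}. We maintain the other two by degree thresholds, in the manner of dynamic triangle counting~\cite{kara}.

\begin{lemma}[Dynamic outer factors]\label{lem:three}
Let matrices $P,D$ and a vector $v$ have prescribed supports of total size $M$, with $D$ fixed. After $\Ot(M^{3/2})$ preprocessing, one can change an entry of $P$ or $v$ within its support, or read a coordinate of $PDv$, in $\Ot(\sqrt M)$ time.
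\end{lemma}
\begin{proof}
Call a row or column \emph{heavy} if its support has more than $\sqrt M$ positions. Each matrix has at most $\sqrt M$ heavy rows and at most $\sqrt M$ heavy columns. Write $D=D_1+D_2+D_3$, where $D_1$ holds the heavy columns and $D_2$ holds the remaining entries of heavy rows.
\begin{itemize}
\item Maintain $PD_1$. It has at most $\sqrt M$ nonzero columns, which bounds the cost of changing $P$ and of reading a coordinate of $PD_1v$.
\item Maintain $D_2v$ and $D_3v$. A change of $v$ alters at most $\sqrt M$ coordinates of each. A coordinate of $PD_2v$ is a sum over the heavy rows of $D$. If row $i$ of $P$ is not heavy, scan it to obtain $(PD_3v)_i$.
\item For each heavy row $i$ of $P$, maintain row $i$ of $PD_3$ and the number $(PD_3v)_i$. A change of $P$ is handled by scanning one row of $D_3$. A change of $v$ needs one lookup per heavy row.
\end{itemize}
To preprocess, start with $P=0$ and $v=0$ and insert their entries one at a time.
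\end{proof}

\begin{lemma}[One cell]\label{lem:cell}
A sequence of $k$ additions, erasures and sum queries on strips of a cell can be processed online in $\Ot(k^{3/2})$ time.
\end{lemma}
\begin{proof}
The array is the sum of the unerased parts of all additions. By symmetry it suffices to track the vertical additions. Split the past operations into $O(\log k)$ blocks according to the binary expansion of their number. A block of length $m$ remains in this decomposition for at most $m$ further operations. It therefore suffices to track the additions of one such block, through $m$ later erasures and queries, in $\Ot(m^{3/2})$ time.

The endpoints in the block cut each axis into $O(m)$ atoms. For an x-atom $\xi$, let $r(\xi)$ be the time of the last vertical erasure in the block that covers it, or zero if there is none. Define $r(\eta)$ for y-atoms from the horizontal erasures. Let the vertical addition $e$ have x-range $I_e$, weight $w_e$ and time $t_e\ge1$. When the block ends, its contribution to each point of $\xi\times\eta$ is
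\[
E_{\xi\eta}=\sum_ew_e\,[\xi\subseteq I_e]\,[r(\xi)<t_e]\,[r(\eta)<t_e].
\]
Split each $I_e$ into dyadic ranges of atoms, and expand both comparisons by~\eqref{eq:compare}. This gives $E=FDG^{\mathsf T}$, where
\[
F_{\xi,(K,\tau)}=[\xi\in K]\,[r(\xi)\in\text{left half of }\tau],\qquad
G_{\eta,\tau'}=[r(\eta)\in\text{left half of }\tau'].
\]
The entry $D_{(K,\tau),\tau'}$ is the total weight of the additions $e$ that use the range $K$ and have $t_e$ in the right halves of both $\tau$ and $\tau'$. Rows of $F$ and $G$ have $\Ot(1)$ nonzeros, and $D$ has $\Ot(m)$.

Let $\mu(\xi)$ and $\mu'(\eta)$ count the coordinates of an atom that have not been erased since the block ended. On each axis, keep the surviving pieces of atoms in a search tree with their lengths. An erasure splits at most two pieces and deletes the pieces it covers. Hence $\mu$ and $\mu'$ change $O(m)$ times in total.

A query on a union of atoms asks for $\sum\mu(\xi)E_{\xi\eta}\mu'(\eta)$ over those atoms. A general strip cuts at most two atoms, and we temporarily lower their counts to the surviving length within the strip. For vertical queries, apply Lemma~\ref{lem:three} with $v=G^{\mathsf T}\mu'$ and with one row $P_K=\sum_{\xi\in K}\mu(\xi)F_\xi$ for each dyadic range $K$ of x-atoms. The supports are fixed and have size $\Ot(m)$. A change of one count alters $\Ot(1)$ entries, and a query is a sum of $\Ot(1)$ coordinates of $PDv$. Horizontal queries use a second copy built on $E^{\mathsf T}=GD^{\mathsf T}F^{\mathsf T}$.
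\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Take $b=\lfloor\sqrt N\rfloor$. In every x-slab, store sums and lazy tags at the nodes of $T_X$. The maps $v\mapsto v+w$ and $v\mapsto w$ are closed under composition and act directly on the sum of a region of known area. Whole-node updates and queries therefore take $\Ot(1)$ time.

Each cell runs Lemma~\ref{lem:cell}. Before a cell receives a strip or is split, push the tags on its root path into it, as at most two operations on the whole cell. A strip query is then answered by the cell. A strip addition raises the sum of the cell by its weight times its area. A strip erasure lowers that sum by the result of a query on the same strip, made just beforehand. We then repair the sums on the root path. A new cell obtains its sum by a query after replaying its history.

Each cell handles $\Ot(b)$ operations, so a slab costs $\Ot(N+(N/b)b^{3/2})=\Ot(N^{5/4})$. By Lemma~\ref{lem:space}, a query is the sum of its pieces in the current slabs, and $\Ot(\sqrt N)$ slabs are ever created.
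\end{proof}

\section{Clique reductions and conditional optimality}\label{sec:lower}
\begin{theorem}\label{thm:lower}
Let a simple graph on $n$ vertices be given.
\begin{enumerate}[label=(\alph*)]
\item Counting its $5$-cliques reduces to two offline instances of 2D Grid Range $(\sum,\set)$ with $O(n^3)$ operations and values in $\{0,1\}$.
\item For any two distinct update types among $\add$, $\set$, $\chmin$ and $\chmax$, counting its $7$-cliques reduces to at most two offline 2D sum instances with $O(n^4)$ operations using those types.
\end{enumerate}
Both reductions are combinatorial and take time linear in the number of operations.
\end{theorem}
\begin{proof}
For a list of vertices, let $\chi$ be $1$ if they are pairwise adjacent, and $0$ otherwise. Rows and columns are indexed by tuples in lexicographic order, so fixing a prefix selects an interval. A star marks a free component. Operations are confined to the indexed part of the grid.

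\emph{Five-cliques.} Let $x$ range over ordered pairs of vertices, and $y,t,w$ over vertices. Index the columns by $(x,w)$ and the rows by $(y,t,w)$. The first run has three phases.
\begin{enumerate}
\item For $w=1,\dots,n$, first set every row $(y,t,w)$ to zero, and then set every column $(x,w)$ to $\chi(x,w)$.
\item For all $x,y$ with $\chi(x,y)=0$, erase the rectangle $(x,*)\times(y,*,*)$.
\item For $t=1,\dots,n$, query every column group $(x,*)$, erase every row $(y,t,w)$ with $\chi(y,t,w)=1$, and query the column groups again.
\end{enumerate}
The second run is the same, except that for each $w$ in phase 1 it sets the columns before the rows. Each phase has $O(n^3)$ operations.

After phase 1, the entry in column $(x,w)$ and row $(y,t,w')$ is $\chi(x,w)[w\ge w']$ in the first run and $\chi(x,w)[w>w']$ in the second. After phase 2, the two arrays therefore differ by $\chi(x,y)\chi(x,w)[w=w']$. Different rounds of phase 3 erase different rows. So the decrease of the sum over $(x,*)$ in round $t$, taken in the first run minus the second, is
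\[
\sum_{y,w}\chi(x,y)\,\chi(x,w)\,\chi(y,t,w).
\]
Multiply by $\chi(x,t)$ and sum over $x$ and $t$. Every pair among the five vertices occurs in some factor, so the result is the number of ordered $5$-cliques.

\emph{Seven-cliques.} Now let $x$ and $y$ both range over ordered pairs, and $p,q,t$ over vertices. Index the columns by $(x,p,q)$ and the rows by $(y,q,t)$. We first build the array whose entry in column $(x,p,q)$ and row $(y,q',t)$ is
\begin{equation}\label{eq:seven}
\chi(x,p,q)\,\chi(y,p,q)\,[q=q'].
\end{equation}
There is one step for each pair $(p,q)$. In this step, \emph{select} the columns $(x,p,q)$ with $\chi(x,p,q)=1$ and the row groups $(y,q,*)$ with $\chi(y,p,q)=1$.

With $\add$ and $\set$, add $-1$ to the selected row groups, erase the selected columns, and add $+1$ to the selected row groups. The additions cancel outside the selected columns, and the final array is~\eqref{eq:seven}.

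With $\chmax$ and $\set$, number the steps $u=1,\dots,n^2$. In step $u$, set the selected columns to $-2u$, and apply $\chmax$ with weight $-2u+1$ to the selected row groups. All other columns have values at least $-2u+2$ and are unaffected. So~\eqref{eq:seven} is the difference between this run and a run that omits the $\chmax$ updates. We apply the remaining operations to both runs and subtract the answers.

Next erase $(x,*,*)\times(y,*,*)$ whenever $\chi(x,y)=0$. Then, for $t=1,\dots,n$, query every column group $(x,p,*)$, erase every row $(y,q,t)$ with $\chi(y,q,t)=1$, and query again. The sum over $(x,p,*)$ decreases in round $t$ by
\[
\sum_{y,q}\chi(x,y)\,\chi(x,p,q)\,\chi(y,p,q)\,\chi(y,q,t).
\]
Multiply by $\chi(x,p,t)$ and sum over $x,p,t$. Again every pair of vertices occurs in some factor, so this counts ordered $7$-cliques. There are $O(n^4)$ operations.

The other four pairs of update types reduce to these two. Negation handles $\{\set,\chmin\}$. An assignment of $w$ is a $\chmin$ followed by a $\chmax$, both of weight $w$. It is also a sufficiently negative addition followed by a $\chmax$, or a sufficiently positive addition followed by a $\chmin$.
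\end{proof}

\begin{corollary}[Tight exponents]\label{cor:tight}
Under Hypothesis~\ref{hyp:clique} for $k=5$ and $k=7$, the optimal combinatorial exponent of 2D Grid Range sums is $5/3$ for each of $\chmax$, $\chmin$ and $\set$, and $7/4$ for $\{\add,\set\}$. This holds both online and offline.
\end{corollary}
\begin{proof}
For small $\varepsilon>0$, Theorem~\ref{thm:lower} turns running times $O(N^{5/3-\varepsilon})$ and $O(N^{7/4-\varepsilon})$ into clique algorithms with running times $O(n^{5-3\varepsilon})$ and $O(n^{7-4\varepsilon})$. The reduction from $\set$ to $\chmax$ or $\chmin$ transfers the first lower bound. Theorems~\ref{thm:mono} and~\ref{thm:mixed} give the upper bounds.
\end{proof}

\section{Discussion}
The two reductions explain why the exponents differ. In the $7$-clique construction, an addition records the relation $\chi(y,p,q)$ without using a separate row for each $p$. This leaves room in the row index for a pair $y$, where the construction with assignments alone has a single vertex.

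We do not determine the exponents for unrestricted algorithms. Online, a gap remains between the OMv bound $3/2$ and our upper bounds. Offline, Theorem~\ref{thm:offline} shows that $5/3$ is not the answer for $\chmax$. Its saving is small and we have not optimized it; see~\cite{maj} for stronger thin product bounds. We also do not improve the offline algebraic exponent $1.7201$ of~\cite{dd} for mixed updates, or its bounds in three or more dimensions. Among the two-dimensional sum problems, the combinatorial exponent is still open for the families that have at least two of $\set$, $\chmin$ and $\chmax$ and no additions. Under Hypothesis~\ref{hyp:clique}, Theorem~\ref{thm:lower} shows that it is at least $7/4$.

\end{document}
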